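\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{times}

\newcommand\Def{\operatorname{Def}}
\newcommand\sign{\operatorname{sig}}
\newcommand\Int{\operatorname{int}}
\renewcommand\Im{\operatorname{Im}}
\renewcommand\Re{\operatorname{Re}}
\newcommand\cA{\mathcal A}
\newcommand\cN{\mathcal N}
\newcommand\cP{\mathcal P}
\newcommand\cS{\mathcal S}
\newcommand\bbH{\mathbb H}
\newcommand\bbR{\mathbb R}
\newcommand\CI{{\mathcal C}^{\infty}}
\newcommand\pa{\partial}
\newcommand\dbar{\bar\partial}
\DeclareMathOperator{\Rind}{R-Ind}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\begin{document}

\title{Embeddable CR-structures of Bounded Dilatation\\
Proof of the Lower Bound on the Relative Index}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the relative index of an embeddable CR-structure on a compact
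contact 3-manifold, and the geometric genus and Betti numbers of its filling,
are bounded by a power of its quasiconformal dilatation. This solves a problem
of Epstein. We also show that, when the dilatation is bounded, embeddability is
preserved by convergence in measure.
\end{abstract}

\section{The Lower Bound on the Relative Index}\label{sec1}
In this paper we show that an $L^\infty$-bound on an embeddable CR-structure,
with no information about its derivatives, controls the Betti numbers and the
geometric genus of the surface that it bounds. Epstein proved in~\cite{Ep4} that
the relative index is bounded above. He raised there the problem of bounding it
below on each ball $\|\Phi\|_{L^\infty}<1-\epsilon.$ We solve this problem:

\begin{theorem}\label{thm1}
Let $(Y,H)$ be a compact, connected, co-oriented contact 3-manifold, with a
strictly pseudoconvex reference CR-structure. There is a constant $C$ such that
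every embeddable deformation $\Phi,$ with filling $X$ and dilatation
$K=(1+\|\Phi\|_{L^\infty})/(1-\|\Phi\|_{L^\infty}),$ satisfies
\begin{equation}\label{main}
  \dim H^{0,1}(X)+b_2(X)\leq CK^6.
\end{equation}
If the reference structure is embeddable, then we also have the lower bound
\begin{equation}\label{lower}
  \Rind(\cS_0,\cS_\Phi)\geq -CK^6.
\end{equation}
\end{theorem}

We recall the terms used in the statement. Each strictly pseudoconvex
CR-structure on the co-oriented plane field $H$ is the graph of a smooth bundle
map $\Phi:T^{0,1}_bY\to T^{1,0}_bY,$ with $\|\Phi\|_{L^\infty}<1,$ over the
reference structure. The set of these maps is denoted by $\Def(Y,H).$ An
embeddable structure bounds a normal Stein space. Its \emph{filling} $X$ is the
minimal resolution of this space, a compact complex surface with smooth boundary
$Y.$ We write $E$ for the exceptional set, and $p_g(X)=\dim H^{0,1}(X).$ If
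$\cS_0$ and $\cS_\Phi$ are the Szeg\H o projectors of the two structures, then
$\Rind(\cS_0,\cS_\Phi)$ is the index of the Fredholm operator
$\cS_\Phi:\Im\cS_0\to\Im\cS_\Phi,$ see~\cite{Ep1}.

Epstein used his upper bound to show that the embeddable structures form a
closed set in the $\CI$-topology. Our estimates give a closedness theorem in
which neither derivatives nor uniform convergence appear.

\begin{theorem}\label{thm2}
Let $\Phi_n\in\Def(Y,H)$ be embeddable, with $\sup_n\|\Phi_n\|_{L^\infty}<1.$ If
$\Phi_n$ converges in measure to $\Phi\in\Def(Y,H),$ then $\Phi$ is embeddable.
\end{theorem}

The closest earlier results are those of~\cite{Ep1,Ep4}. It is shown
in~\cite{Ep1} that the relative index is non-negative for sufficiently small
deformations. The estimates there compare the two $\dbar_b$-operators directly,
and are confined to the range $\|\Phi\|^2_{L^\infty}<\frac12.$ Stability and
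closedness theorems for special reference structures were proved by
Lempert~\cite{Le} and by Epstein and Henkin~\cite{EH}. Ozbagci and Stipsicz
conjectured that the Stein fillings of $(Y,H)$ realize only finitely many Euler
characteristics and signatures, see~\cite{St}. This is proved for small
deformations in~\cite{Ep4}, but Baykur and Van Horn-Morris~\cite{BVHM} showed
that it is false in general. By Theorem~\ref{thm1}, it can fail only if the
dilatation tends to infinity:

\begin{corollary}
For each $\epsilon>0,$ the numbers $p_g(X),$ $b_1(X),$ $\chi[X],$ $\sign[X],$ and
the number of singular points of the normal Stein filling, take only finitely
many values on the embeddable deformations with
$\|\Phi\|_{L^\infty}\leq1-\epsilon.$ So does the relative index, if the
reference structure is embeddable.
\end{corollary}

Before giving the proof we recall three facts, all of which are used
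in~\cite{Ep4}. First, by a theorem of Bogomolov and de Oliveira~\cite{BdO}, and
Gray's stability theorem, there are embeddable structures arbitrarily
$\CI$-close to $\Phi$ whose fillings are Stein, and are diffeomorphic to $X$ as
oriented manifolds. In particular $X$ has the homotopy type of a 2-complex.
Second, write $b_2=b_2^++b_2^-+b_2^0$ according to the sign of the intersection
form. Stipsicz~\cite{St} showed that Stein fillings, and hence all of our
fillings, satisfy
\begin{equation}\label{stip}
 b_1(X)\leq b_1(Y),\quad b_2^0(X)\leq b_1(Y),\quad
 b_2^-(X)\leq 5b_2^+(X)+C(Y,H).
\end{equation}
Third, we have Epstein's formula~\cite{Ep3}, in which $C_0$ depends only on the
reference structure:
\begin{equation}\label{formula}
  \Rind(\cS_0,\cS_\Phi)=C_0-p_g(X)-\frac{\sign[X]+\chi[X]}4.
\end{equation}

\begin{proof}[Proof of the Corollary]
The components of $E$ are linearly independent in $H_2(X),$ so there are at most
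$b_2(X)$ singular points. The assertions now follow
from~\eqref{main}, \eqref{stip} and~\eqref{formula}.
\end{proof}

In view of~\eqref{stip} and~\eqref{formula}, Theorem~\ref{thm1} reduces to
\begin{equation}\label{goal}
  p_g(X)\leq CK^6\text{ for all }X,\qquad b_2^+(X)\leq CK^6\text{ for Stein }X.
\end{equation}
To prove this we cover $Y$ by a fixed collection of Darboux balls, and fill them
with holomorphic discs. The discs sweep out a neighborhood $U$ of $Y$ in $X.$ In
Section~\ref{sec2} we show that $U$ is not too thin: its complement has capacity
$O(K^2).$ In Section~\ref{sec3} we show that it is not too large: the map from
boundary values of holomorphic 2-forms to $L^2(U)$ is compact, with uniform
bounds. In Sections~\ref{sec4} and~\ref{sec5} we show that $p_g$ and $b_2^+$
produce forms on which this map is not small. Theorem~\ref{thm2} is proved in
Section~\ref{sec6}.

\medskip\noindent{\bf Notation.}
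We fix a positive contact form $\theta_0$ and a Riemannian metric on $Y.$
Pointwise norms on $Y$ refer to this metric, and $\|\cdot\|_p$ to the measure
$\theta_0\wedge d\theta_0.$ The restriction of a 1-form $\alpha$ to $H$ is
$\alpha_H,$ and $d_Hf=(df)_H.$ Constants $C$ never depend on $\Phi$ or $X.$
Interiors of subsets of $X$ are taken relative to $X,$ and $X^\circ=X\setminus
Y.$ We normalize $d^c$ so that $dd^c=i\pa\dbar.$ For a $(2,0)$-form $\omega$ and
$A\subset X$ we set $\|\omega\|_A^2=\int_A\omega\wedge\bar\omega;$ this does not
involve a metric.

A function $\psi\in\CI(X)$ is \emph{admissible} if it vanishes on $Y,$ is
plurisubharmonic, and is strictly so off $E.$ Such functions exist. Each defines
a function $V>0$ on $Y$ by $d^c\psi|_Y=V\theta_0.$ By Stokes' theorem,
\begin{equation}\label{mass}
 \|V\|_2^2=\int_X(dd^c\psi)^2.
\end{equation}

\section{Holomorphic Discs and a Capacity Estimate}\label{sec2}
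Let $\bbH=\bbR^3$ be the Heisenberg group, with the left invariant contact form
$\theta=dz+\frac12(y\,dx-x\,dy).$ The gauge $((x^2+y^2)^2+16z^2)^{1/4}$ defines a
left invariant distance $d.$ Let $B_r$ and $S_r$ be the closed ball and the
sphere of radius $r$ about the origin. The characteristic foliation of $S_r$ is
singular only at the two poles, where it is non-degenerate of index $+1.$ Its
other leaves, which we call \emph{meridians}, are Legendrian arcs of finite
length joining the poles. They are permuted by the rotations.

A \emph{chart} is a contact embedding into $Y$ of a neighborhood of some $B_R.$
The image of $B_R$ is a \emph{standard ball}, and we identify it with $B_R.$ For
every $\Phi,$ the poles are elliptic complex points of $S_r\subset X,$ and $S_r$
is totally real elsewhere. We use the classical theorem on filling by
holomorphic discs in the following form.

\begin{theorem}[Bedford--Gaveau, Gromov, Eliashberg]\label{discs}
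Let $B_R$ be a standard ball. There is a smooth family of embedded holomorphic
discs $D_{r,s}\subset X,$ $0<r\leq R,$ $0<s<1,$ smooth up to the boundary and
transverse to $Y,$ with the following properties. For fixed $r,$ the circles
$\pa D_{r,s}$ foliate the complement of the poles in $S_r,$ and each crosses
every meridian once, transversally. The discs shrink to the poles as $s\to0,1.$
They foliate the complement of the poles in a smoothly embedded 3-ball $L_r,$
with boundary $S_r.$
\end{theorem}

See~\cite{BG,El,GS}, and~\cite[Chapter 16]{CE} for families of spheres.
Smoothness at the poles is proved in~\cite{KW}. The theorem is usually stated
for Stein surfaces, or for surfaces with a taming symplectic form and no
holomorphic spheres. Our $X$ is K\"ahler, and the last hypothesis is needed only
to exclude bubbling, which we can do as follows. Suppose that discs $D$ of
Bishop's family converge to $D'+Z,$ where $Z\neq0$ is an effective cycle in $E.$
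The boundary of $D'$ crosses each meridian once, so $D'$ is embedded near its
boundary. As $D$ is homotopic to a small disc near a pole, we have $D\cdot
D=D\cdot Z=0,$ and its Maslov index is $\mu(D)=2.$ The adjunction inequality for
$D'$ gives
$$0\leq D'\cdot D'-\tfrac12\mu(D')+1=Z\cdot Z-K_X\cdot Z.$$
This is impossible, since $Z\cdot Z<0,$ and $K_X\cdot Z\geq0$ on a minimal
resolution.

The \emph{hull} $W(B)$ of a standard ball $B=B_R$ is the union of its center and
the balls $L_r,$ $0<r\leq R.$

\begin{lemma}\label{hull}
{\rm(a)} The hull $W(B)$ is disjoint from $E.$ It is homeomorphic to a closed
half ball with flat face $B,$ and $W(B)\setminus L_R$ is open in $X.$ The map
$(r,s)$ is a smooth submersion on the complement, in $W(B),$ of the vertical axis
of $B.$ The function $r,$ extended by the constant $R,$ is continuous on $X.$

{\rm(b)} If $B'$ is any standard ball, then $r(W(B'))=r(B').$ If $B'\subset\Int
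B,$ then $W(B')\subset\Int W(B).$ Disjoint standard balls have disjoint hulls.
\end{lemma}

\begin{proof}
Consider two discs whose boundaries lie on disjoint spheres, possibly from
different charts. Their intersection number does not change as one of them
shrinks to a pole, so it is zero. By positivity of intersections the discs are
disjoint. For the same reason every disc is disjoint from $E.$

The variations $\pa_r$ and $\pa_s$ are holomorphic sections of the normal bundle
of $D_{r,s},$ and $\pa_s$ has no zeros. Hence
\begin{equation}\label{tau}
 \pa_r=\tau\,\pa_s,\quad\text{with $\tau$ holomorphic on }D_{r,s}.
\end{equation}
Since the boundary circles foliate the complement of the axis in $B,$ the
harmonic function $\Im\tau$ has no zeros on $\pa D_{r,s},$ and therefore has none
on $D_{r,s}.$ Thus the evaluation map of the family is an injective local
diffeomorphism. A disc whose boundary is close to a point of $Y$ is itself close
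to that point, by the maximum principle for a plurisubharmonic peak function. So
the evaluation map extends to a continuous injection of a half ball, and (a)
follows from invariance of domain.

If $S_t\cap B'=\emptyset,$ then $L_t\cap W(B')=\emptyset,$ by the first
paragraph. As $W(B')$ is connected, this proves (b).
\end{proof}

A \emph{radial function} is a function $f=g(r)$ on $X,$ where $g$ is smooth,
real, constant near $0,$ and zero near $R.$ It is continuous on $X$ and smooth on
$X^\circ.$ Its restriction to $Y$ is smooth, and does not depend on $\Phi.$

\begin{lemma}\label{energy}
If $f$ is radial and $\psi$ is admissible, then
\begin{equation}\label{eqenergy}
 \int_X df\wedge d^cf\wedge dd^c\psi\leq\int_Ydf\wedge d^cf\wedge d^c\psi
 \leq CK\int_Y|d_Hf|^2V.
\end{equation}
In particular $f$ belongs to the Sobolev space $W^{1,2}(X).$
\end{lemma}

\begin{proof}
Orient the $(r,s)$-plane by the complex structure of the normal bundles. It
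follows from~\eqref{tau} that $dr\wedge d^cr$ is the pullback of the area form,
multiplied by $\lambda=1/(2|\Im\tau|).$ On each disc $D$ this is a convex
function of a harmonic function, and is therefore subharmonic. As $\psi\leq0,$
with equality on $\pa D,$ Green's formula gives
$$\int_D\lambda\,dd^c\psi=\int_{\pa D}\lambda\,d^c\psi+\int_D\psi\,dd^c\lambda
\leq\int_{\pa D}\lambda\,d^c\psi.$$
We multiply by $g'(r)^2$ and integrate in $(r,s)$ to get the first inequality.
The second holds pointwise, by the definition of the dilatation.
\end{proof}

By an \emph{atlas} we mean a finite set of charts, each defined on $B_6,$ such
that the interiors of the balls $B^i_{1/4}$ cover $Y.$ Using dilations, one
obtains atlases that are arbitrarily \emph{fine}, that is, whose charts have
images of arbitrarily small diameter. An atlas determines, in every filling, a
compact neighborhood of $Y$ disjoint from $E,$
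$$U=\bigcup_iW(B^i_1).$$
The next result bounds the capacity of $X\setminus U,$ in the sense
of~\cite{BT}.

\begin{proposition}\label{capacity}
For each atlas there is a constant $C$ such that every filling has an admissible
function $\psi$ with
\begin{equation}\label{eqcap}
 \psi<-4\text{ on }X\setminus U,\qquad \|V\|_2\leq CK.
\end{equation}
\end{proposition}

\begin{proof}
We use the following theorem of Guan and Li~\cite[Theorem 1.1]{GL}. Let $M$ be a
compact complex surface with smooth boundary, not necessarily pseudoconvex. Let
$\Xi$ be a smooth positive volume form, and $v$ a smooth strictly
plurisubharmonic function with $(dd^cv)^2\geq\Xi.$ Then there is a strictly
plurisubharmonic $\psi\in\CI(M)$ with $(dd^c\psi)^2=\Xi$ and $\psi=v$ on $\pa M.$

Let $U_0=\bigcup W(B^i_{1/2}),$ and choose a compact, smoothly bounded $M$ with
$U_0\subset\Int M$ and $M\subset\Int U.$ If $\varphi$ is admissible and $A$ is
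large, then a regularized maximum $v$ of $A\varphi$ and $A^{-1}\varphi-\frac92$
is admissible, exceeds $-5,$ and is less than $-4$ outside $U.$ We solve on $M,$
with $\Xi=\epsilon(dd^cv)^2,$ where $\epsilon<1$ is so small that
$\int_M\Xi\leq1.$ The comparison principle gives $v\leq\psi\leq0.$ Extended by
$v,$ the function $\psi$ is therefore continuous on $X,$ and strictly
plurisubharmonic off $E.$ By Richberg's theorem~\cite{Ri} we can smooth it, with
an arbitrarily small change supported in $\Int U\setminus U_0.$ This gives an
admissible $\psi\geq-5,$ with $\psi<-4$ outside $U,$ and
$\int_{U_0}(dd^c\psi)^2\leq1.$

Let $0\leq f_i\leq1$ be a radial function for $B^i_{1/2},$ equal to 1 on
$B^i_{1/4},$ and let $f=\sum f_i.$ Then $f\geq1$ on $Y,$ and $f$ is supported in
$U_0.$ Stokes' theorem gives
$$\|V\|_2^2\leq\int_Yf\,d^c\psi\wedge dd^c\psi
=\int_Xf(dd^c\psi)^2+\sum_i\int_Xdf_i\wedge d^c\psi\wedge dd^c\psi.$$
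The first term on the right is at most $C.$ Lemma~\ref{energy} shows that $\int
df_i\wedge d^cf_i\wedge dd^c\psi\leq CK\|V\|_2,$ while
$$\int_Xd\psi\wedge d^c\psi\wedge dd^c\psi=\int_X(-\psi)(dd^c\psi)^2
\leq5\|V\|_2^2.$$
By the Cauchy--Schwarz inequality, $\|V\|_2^2\leq C+CK^{1/2}\|V\|_2^{3/2}.$ This
implies~\eqref{eqcap}.
\end{proof}

\section{An Estimate for Holomorphic 2-forms}\label{sec3}
Let $\cP$ be the space of holomorphic 2-forms on $X^\circ\setminus E$ that are
square integrable near $Y,$ and have boundary values in $L^2(Y).$ Those that
extend across $E$ form the Hardy space $\cA.$ For admissible $\psi$ we define
$$\|\omega\|_\psi^2=\int_Y\frac{\omega\wedge\bar\omega}{d\psi}.$$
We recall some standard facts, for which no uniformity is needed. By a theorem of
Laufer~\cite{La}, the holomorphic 2-forms on $X^\circ$ have codimension $p_g(X)$
among those on $X^\circ\setminus E.$ Each class in the quotient has a
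representative that is smooth up to $Y;$ to see this, cut off and use
$H^{2,1}(X)=0.$ Thus
\begin{equation}\label{laufer}
 \dim\cP/\cA=p_g(X).
\end{equation}
On $\cA$ the norm $\|\cdot\|_\psi$ is equivalent to the Sobolev norm of order
$\frac12$ on $X.$ The Bergman projector is bounded in this norm, and preserves
smoothness. It follows that $\cP$ is a Hilbert space, that the forms smooth up to
$Y$ are dense in it, and that restriction $\cP\to L^2(U)$ is compact.

The pullback of $\omega\in\cP$ to $Y$ is closed. It equals $\theta_0\wedge\eta,$
where $\eta_H$ has type $(1,0)$ for the structure $\Phi,$ and
$\|\omega\|_\psi^2=\int V^{-1}\theta_0\wedge i\eta\wedge\bar\eta.$ If $|\omega|$
denotes the pointwise norm of this pullback, then we have
\begin{equation}\label{compare}
 \int_Y\frac{|\omega|^2}V\leq CK\|\omega\|^2_\psi.
\end{equation}
The main result of this section makes the compactness quantitative.

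\begin{proposition}\label{weyl}
For each atlas there is a constant $C$ with the following property. If $\psi$ is
admissible, then every subspace of $\cP$ of dimension $N\geq1$ contains a form
$\omega\neq0$ with
$$\|\omega\|^2_U\leq CK\|V\|_2\,N^{-1/3}\,\|\omega\|_\psi^2.$$
\end{proposition}

We first construct primitives with good horizontal components. The construction
belongs to the theory of the Rumin complex~\cite{Ru}.

\begin{lemma}\label{primitive}
There is a linear operator that assigns, to each smooth closed 2-form $\omega$ on
$B_6\subset\bbH$ vanishing on the contact planes, a smooth 1-form $\alpha$ on
$B_4$ with $d\alpha=\omega.$ The map $\omega\mapsto\alpha_H$ is given by a kernel
bounded by $Cd(p,q)^{-2}.$
\end{lemma}

\begin{proof}
It suffices to treat real forms. Let $e_1,e_2,\pa_z$ be the frame dual to
$dx,dy,\theta,$ so that $[e_1,e_2]=\pa_z.$ Put $\nabla=(e_1,e_2)$ and
$\Delta=e_1^2+e_2^2.$ The form $\omega=\theta\wedge(v_1dy-v_2dx)$ is closed if
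and only if $\nabla\cdot v=0.$ If $\alpha'=a\,dx+b\,dy+(e_1b-e_2a)\theta,$ then
$d\alpha'=\theta\wedge(v'_1dy-v'_2dx).$ With $h=e_1a+e_2b,$ a computation gives
$$v_1'+iv_2'+(e_1+ie_2)h=(\Delta-2i\pa_z)(a+ib).$$
If $c$ is not an odd integer, then $\Delta+ic\pa_z$ has a fundamental solution
that is smooth off the origin and homogeneous of degree $-2,$ see~\cite{FS}. Let
$\kappa$ be a cutoff function, supported in $B_6$ and equal to 1 on $B_5.$ We
define $a+ib$ by convolving $\kappa(v_1+iv_2)$ with the fundamental solution for
$c=-2.$ Then $v'+\nabla h=\kappa v,$ and so $\Delta h=\nabla\kappa\cdot v.$ As
$h$ tends to zero at infinity, it is the convolution of $\nabla\kappa\cdot v$
with the fundamental solution of $\Delta.$ On $B_4$ the closed form
$\omega-d\alpha'$ is therefore obtained from $\omega$ by a smooth kernel. We add
to $\alpha'$ the primitive of this form given by the Poincar\'e lemma.
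\end{proof}

The next lemma expresses the interior norm of a holomorphic form in terms of its
boundary values. The boundaries of the discs depend on $\Phi$ in a way that we
cannot control, but they enter only through the function $\nu.$

\begin{lemma}\label{helicity}
Let $B\subset\Int B_3$ be a standard ball, with boundary $S.$ Let $\omega\in\cP$
be smooth up to $Y,$ and let $\alpha$ be a primitive of its pullback to $B_3.$
For $p\in S$ other than a pole, let $\mu(p)$ be the integral of $\alpha$ along
the meridian from the south pole to $p.$ There is a function $\nu$ on $S,$
depending linearly on $\omega,$ such that $|\nu|\leq\int_S|\omega|$ and
\begin{equation}\label{eqhel}
 \|\omega\|^2_{W(B)}\leq C\int_B|\alpha_H||\omega|+\int_S(|\mu|+|\nu|)|\omega|.
\end{equation}
\end{lemma}

\begin{proof}
The hull $W(B)$ has a contractible neighborhood in $W(B_3).$ So $\omega$ has a
smooth primitive $\tilde\alpha$ near $W(B),$ and after adding an exact form we
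may assume that it restricts to $\alpha$ on $B.$ Let $L$ be the 3-ball with
boundary $S$ given by Theorem~\ref{discs}, foliated by discs $D_s.$ By Stokes'
theorem,
$$\|\omega\|^2_{W(B)}=\int_B\alpha\wedge\bar\omega
+\int_L\tilde\alpha\wedge\bar\omega.$$
The first integrand involves only $\alpha_H,$ because $\omega$ vanishes on $H.$

As $\omega$ vanishes on each disc, $\tilde\alpha$ is exact there. Hence
$\tilde\alpha|_L=du+h\,ds$ away from the poles, for smooth functions $u$ and $h.$
We can normalize $u$ so that $u=\mu$ on one fixed meridian. Given $p\in\pa D_s,$
consider the triangle in $S$ bounded by the fixed meridian, the meridian through
$p,$ and the positively oriented arc of $\pa D_s$ between them, with a vertex at
the south pole. It is embedded, since $\pa D_s$ crosses each meridian once. By
Stokes' theorem, $\nu(p)=u(p)-\mu(p)$ is, up to sign, the integral of $\omega$
over this triangle. Thus $|\nu|\leq\int_S|\omega|.$ Finally
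$ds\wedge\bar\omega=0$ on $L,$ so $\tilde\alpha\wedge\bar\omega=d(u\bar\omega)$
there. Integrating over the part of $L$ between two discs, and letting these tend
to the poles, we find that $\int_L\tilde\alpha\wedge\bar\omega=\pm\int_Su\,\bar\omega.$
\end{proof}

\begin{proof}[Proof of Proposition~\ref{weyl}]
By density we may assume that the forms in the subspace are smooth up to $Y.$ By
the min-max principle, applied to a sum of boundedly many Hermitian forms, it
suffices to treat a single hull $W(B_1).$ We give the subspace the norm
$(\int_Y|\omega|^2/V)^{1/2}.$ In view of~\eqref{compare}, we must find a unit
vector with
\begin{equation}\label{unit}
 \|\omega\|^2_{W(B_1)}\leq C\|V\|_2N^{-1/3}.
\end{equation}

Let $\omega_1,\dots,\omega_N$ be an orthonormal basis, with primitives
$\alpha_j$ from Lemma~\ref{primitive}. Put $\rho=(\sum|\omega_j|^2)^{1/2}$ on
$B_6,$ and $a=(\sum|\alpha_{j,H}|^2)^{1/2}$ on $B_4.$ Then $\int\rho^2/V\leq N,$
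so H\"older's inequality gives $\|\rho\|^2_{4/3}\leq N\|V\|_2.$ Following
Hedberg~\cite{He}, we split the kernel at a distance $t>0.$ We use Minkowski's
inequality for the near part, and Bessel's inequality for the far part. Balls of
radius $t$ have volume $ct^4,$ so if $\rho^*$ is the maximal function of $\rho,$
then
\begin{align*}
a(p)&\leq C\int_{d(p,q)<t}\frac{\rho(q)\,dq}{d(p,q)^2}
+C\Big(\int_{d(p,q)>t}\frac{V(q)\,dq}{d(p,q)^4}\Big)^{1/2}\\
&\leq Ct^2\rho^*(p)+Ct^{-1}\|V\|_2^{1/2}.
\end{align*}
The best choice of $t$ gives $a\leq C(\rho^*\|V\|_2)^{1/3}.$ The maximal theorem
in $L^{4/3}$ now shows that
\begin{equation}\label{a4}
 \|a\|_4^2\leq CN^{1/3}\|V\|_2.
\end{equation}

For $g\in B_{1/2}$ let $B=gB_2$ and $S=gS_2.$ Then $B_1\subset\Int B$ and
$B\subset\Int B_3.$ Let $\mu_j$ be the function on $S$ attached to $\alpha_j$ in
Lemma~\ref{helicity}. The meridians are Legendrian. So, for $p\in S_2,$ the sum
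$\sum|\mu_j(gp)|^2$ is bounded by $C$ times the integral of $a(gq)^2$ over the
points $q$ on the meridian through $p.$ Haar measure on $\bbH$ is bi-invariant,
and therefore
$$\int_{B_{1/2}}V(gp)a(gq)^2dg\leq C\|V\|_2\|a\|_4^2.$$
By averaging over $g,$ and using~\eqref{a4}, we find one $g$ for which
$$\int_S\frac{\rho^2}V\leq CN,\qquad\int_SV\leq C\|V\|_2,\qquad
\int_SV\sum|\mu_j|^2\leq CN^{1/3}\|V\|_2^2.$$
Also $\int_BVa^2\leq CN^{1/3}\|V\|_2^2.$

The first of these inequalities bounds the trace of the Hermitian form
$\int_S|\omega|^2/V.$ Hence there is a subspace, of dimension at least $N/2,$
whose unit vectors satisfy $\int_S|\omega|^2/V\leq C.$ On this subspace, for each
$p,$ the linear functional $\omega\mapsto\nu(p)$ has squared norm at most
$C\int_SV.$ So the trace of $\int_SV|\nu|^2$ is at most $C\|V\|_2^2.$ It follows
that, on the same subspace, the trace of
$$q(\omega)=\int_BV|\alpha_H|^2+\int_SV(|\mu|^2+|\nu|^2)$$
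is at most $CN^{1/3}\|V\|_2^2.$ Some unit vector in it therefore has
$q(\omega)\leq CN^{-2/3}\|V\|_2^2.$ By~\eqref{eqhel} and the Cauchy--Schwarz
inequality, $\|\omega\|^2_{W(B)}\leq Cq(\omega)^{1/2}.$ As $W(B_1)\subset W(B),$
this proves~\eqref{unit}.
\end{proof}

\section{Two Estimates with Absolute Constants}\label{sec4}
The results of this section do not involve the dilatation. Fix a smooth function
$\chi:\bbR\to[0,1],$ equal to 1 on $(-\infty,-2]$ and to 0 on $[-1,\infty).$ We
begin with a solution of the $\dbar$-equation that is controlled on the boundary.
Estimates of this kind are due to Berndtsson~\cite{Be}.

\begin{lemma}\label{dbar}
Let $\psi$ be admissible, with $\psi<-2$ on $E,$ and let $\omega$ be a holomorphic
2-form near $\Sigma=\{-2\leq\psi\leq-1\}.$ There is a smooth $(2,0)$-form $u$ on
$X^\circ,$ with boundary values in $L^2(Y),$ such that $\dbar
u=\dbar\chi(\psi)\wedge\omega$ and
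\begin{equation}\label{eqdbar}
 \int_Xe^{-\psi/2}u\wedge\bar u+\|u\|_\psi^2\leq C\|\omega\|_\Sigma^2.
\end{equation}
The constant $C$ is absolute.
\end{lemma}

\begin{proof}
The manifold $X^\circ\setminus E$ has a complete K\"ahler metric, so the twisted
$L^2$-estimate~\cite[Section 3]{De} applies. It states that, if $\tau$ and
$\lambda$ are smooth, positive and bounded, and
$$\Theta=\tau\,dd^c\psi-dd^c\tau-\lambda^{-1}d\tau\wedge d^c\tau>0,$$
then there is a solution with
$$\int(\tau+\lambda)^{-1}e^{-\psi}u\wedge\bar u
\leq2\int|\dbar\chi(\psi)|_\Theta^2\,e^{-\psi}\omega\wedge\bar\omega.$$
Near $E$ such a solution is holomorphic and square integrable, so it extends.

For $0<\delta<1$ we take $\tau$ to be the function of $x=-\psi$ defined by
$$\tau(0)=\delta,\quad\tau'(0)=7,\quad
-\tau''=e^{-x/4}+\delta^{-1}\chi(x/\delta-3),$$
and let $\lambda=2(\tau')^2/|\tau''|.$ Then $1\leq\tau'\leq7,$ and
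$$\Theta=(\tau+\tau')dd^c\psi+\tfrac12|\tau''|\,d\psi\wedge d^c\psi.$$
Thus $|\dbar\chi(\psi)|_\Theta\leq C.$ Moreover $\tau+\lambda\leq Ce^{x/2}$
everywhere, and $\tau+\lambda\leq C\delta$ for $x\leq\delta.$ We obtain solutions
$u_\delta$ with
$$\int_Xe^{-\psi/2}u_\delta\wedge\bar u_\delta
+\delta^{-1}\|u_\delta\|^2_{\{\psi>-\delta\}}\leq C\|\omega\|_\Sigma^2.$$
Let $u$ be a weak limit, along a sequence $\delta\to0.$ By the coarea formula
there are levels $t_\delta\in(-\delta,0)$ such that the integral of
$u_\delta\wedge\bar u_\delta/d\psi$ over $\{\psi=t_\delta\}$ is at most
$C\|\omega\|_\Sigma^2.$ Near $Y$ the $u_\delta$ are holomorphic, so their normal
derivatives are expressed by tangential ones. Their restrictions to $\{\psi=t\}$
are therefore equicontinuous functions of $t,$ with values in $H^{-1}(Y).$ Hence
the restrictions to $\{\psi=t_\delta\}$ converge weakly to the boundary value of
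$u,$ and~\eqref{eqdbar} follows.
\end{proof}

Suppose that $\omega$ is holomorphic and square integrable on $X^\circ,$ and that
$m\geq1.$ We apply the lemma to $m\psi,$ and put $a=\chi(m\psi)\omega-u.$ Then
$a\in\cA,$ and, with absolute constants,
\begin{equation}\label{runge}
\begin{gathered}
 \|a\|_X\leq C\|\omega\|_X,\qquad\|a\|_\psi\leq Cm^{1/2}\|\omega\|_X,\\
 \|a-\omega\|_{\{\psi\leq-2\}}\leq Ce^{-m/2}\|\omega\|_X.
\end{gathered}
\end{equation}

For the rest of this section $X$ is Stein. A real closed 2-form $\eta_0,$ smooth
on $X,$ defines a functional
$$\ell(a)=\int_Xa\wedge\eta_0$$
on the square integrable holomorphic 2-forms. We write $\|\ell\|$ for its norm
with respect to $\|\cdot\|_X.$ If $\omega$ is the Bergman projection of
$\eta_0^{2,0},$ then $\|\ell\|=\|\omega\|_X.$

\begin{lemma}\label{hodge}
Let $\Omega$ be a K\"ahler form, smooth on $X.$ There is a smooth $(0,1)$-form
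$\gamma$ on $X,$ whose pullback to $Y$ is $(h_1+ih_2)\theta_0$ with $h_1,h_2$
real, and there are real primitive $(1,1)$-forms $\sigma$ and $q,$ such that
$$\dbar\gamma=\eta_0^{0,2}-\bar\omega,\qquad
\pa\gamma=\tfrac12\eta_0^{1,1}+\sigma+iq.$$
The form $\eta=\eta_0-d(\gamma+\bar\gamma)$ satisfies
\begin{equation}\label{index}
 \int_X\eta\wedge\eta=2\|\ell\|^2-4\int_X|\sigma|^2.
\end{equation}
\end{lemma}

\begin{proof}
By the regularity of the $\dbar$-Neumann problem,
$\eta_0^{2,0}-\omega=\dbar^*v=-\pa{*v},$ for a smooth $(2,1)$-form $v$ in the
domain of $\dbar^*.$ The form $\gamma=-\overline{*v}$ satisfies the first
equation, and the boundary condition on $v$ says that $\gamma_H=0.$ Both
properties persist if we add $\dbar f$ to $\gamma,$ with $f|_Y=0.$ By solving a
Dirichlet problem, we choose $f$ so that
$(\pa\gamma-\frac12\eta_0^{1,1})\wedge\Omega=0.$ This gives the second equation.
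Now $\eta=\omega+\bar\omega-2\sigma,$ and $\sigma$ is anti-self-dual, which
gives~\eqref{index}.
\end{proof}

We now show that the period of a holomorphic form, over a cycle of non-negative
self-intersection, cannot be large if the form is small near the cycle.

\begin{proposition}\label{period}
There is an absolute constant $\Lambda$ with the following property. Let $\psi$
be admissible, and let $\eta_0$ be supported in $\{\psi\leq-4\},$ with
$\int\eta_0\wedge\eta_0\geq0.$ Then every square integrable holomorphic 2-form
$a$ satisfies
$$|\ell(a)|\leq\Lambda\,\|\ell\|\,\|a\|_{\{\psi\leq-2\}}.$$
\end{proposition}

\begin{proof}
Fix a smooth convex function $g\geq0$ on $\bbR,$ with zero set $(-\infty,-4].$
For $0<\epsilon<1$ let $w=g(\psi)^4+\epsilon e^\psi$ and $\Omega=dd^cw.$ We have
an inequality of Donnelly--Fefferman type~\cite{DF},
\begin{equation}\label{DF}
 dw\wedge d^cw\leq\tfrac43\,w\,dd^cw,
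\end{equation}
since it holds for each of the two summands, and is preserved by addition. We
apply Lemma~\ref{hodge} with this metric. Let $\|\cdot\|_w$ be the $L^2$-norm on
2-forms with weight $w,$ and put
$$p=\tfrac12\eta_0^{1,1}+\sigma,\qquad R^2=\|\ell\|^2+\|\eta_0\|_w^2,\qquad
A^2=\int_X\Omega\wedge i\bar\gamma\wedge\gamma.$$
On the support of $\eta_0$ we have $w\leq\epsilon,$ and the conformal class of
$\Omega$ does not depend on $\epsilon.$ Hence $R\to\|\ell\|$ as $\epsilon\to0.$
We claim that $A\leq CR,$ with an absolute constant.

By Stokes' theorem, $\int\eta\wedge\eta=\int\eta_0\wedge\eta_0+4\|h_1\|_2^2.$ As
$w\leq C,$ the identity~\eqref{index} and the hypothesis on $\eta_0$ give
\begin{equation}\label{known}
 \|p\|_w+\|\dbar\gamma\|_w+\|h_1\|_2\leq CR.
\end{equation}
We have as yet no bound for $q.$ We apply Stokes' theorem to $\pa
w\wedge\gamma\wedge\bar\gamma,$ whose pullback to $Y$ is zero, and to
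$w\gamma\wedge d\gamma.$ This gives
\begin{gather}
 A^2=\int_X\pa w\wedge\gamma\wedge(p-iq)
 -\int_X\pa w\wedge\dbar\gamma\wedge\bar\gamma,\label{id1}\\
 \int_Xw\,(p+iq)^2+\int_X\pa w\wedge\gamma\wedge(p+iq)
 =\int_Yw\,(h_1+ih_2)^2\,\theta_0\wedge d\theta_0.\label{id2}
\end{gather}
Let $I=\int\pa w\wedge\gamma\wedge iq.$ From~\eqref{DF}, \eqref{known}
and~\eqref{id1} we get $|A^2+I|\leq CRA.$ In the real part of~\eqref{id2} the
term in $h_2$ is non-positive, and $-\int w\,q\wedge q=\|q\|_w^2.$ Therefore
$$\|q\|_w^2\leq|I|+CRA+CR^2\leq(A+CR)^2.$$
At any point we can choose coordinates in which $\Omega=i\sum dz_j\wedge d\bar
z_j$ and $q=it(dz_1\wedge d\bar z_1-dz_2\wedge d\bar z_2).$ Use the volume form
$\frac12\Omega^2,$ and write $\pa w=\sum w_jdz_j$ and $\gamma=\sum\gamma_jd\bar
z_j.$ The integrands of $A^2$ and $\|q\|_w^2$ are then $\sum|\gamma_j|^2$ and
$2wt^2,$ and that of $I$ has absolute value $|t||w_1\gamma_1-w_2\gamma_2|.$ Since
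$\sum|w_j|^2\leq\frac43w,$ it follows that $|I|\leq\sqrt{2/3}\,A\|q\|_w.$ Thus
$$A^2\leq\sqrt{2/3}\,A(A+CR)+CRA,$$
which proves the claim.

The function $\zeta=\chi(\psi+1)$ is supported in $\{\psi\leq-2\},$ and equals 1
on $\{\psi\leq-3\}.$ On $\{-3\leq\psi\leq-2\}$ we have $\Omega\geq
c\,d\psi\wedge d^c\psi,$ so $|d\zeta|_\Omega\leq C.$ Consequently
$$|\ell(a)|=\Big|\int\zeta\,a\wedge(\bar\omega+\dbar\gamma)\Big|
\leq\Big|\int\zeta\,a\wedge\bar\omega\Big|
+\Big|\int\dbar\zeta\wedge a\wedge\gamma\Big|,$$
and this is at most $(\|\ell\|+CA)\|a\|_{\{\psi\leq-2\}}.$ We let $\epsilon\to0$
to finish the proof.
\end{proof}

\section{Proof of the Lower Bound}\label{sec5}
We first show that the second cohomology is carried by $X\setminus U.$

\begin{lemma}\label{topology}
If the atlas is sufficiently fine, then, for every filling, each class in
$H^2(X,Y;\bbR)$ is represented by a closed form supported in $X\setminus U.$
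\end{lemma}

\begin{proof}
Choose finite families $\mathcal B_2,\mathcal B_1,\mathcal B_0$ of standard
balls, in this order, so that the interiors of the balls in each family cover
$Y.$ We require that, for $k=0,1,$ any connected union of at most four balls from
$\mathcal B_0\cup\dots\cup\mathcal B_k$ lies in the interior of a ball from
$\mathcal B_{k+1}.$ These choices do not involve $\Phi,$ and we can take
$\mathcal B_0=\{B^i_2\}$ for any sufficiently fine atlas. Let $U'=\bigcup\Int
W(B_2^i),$ which is a neighborhood of $U.$ By the exact sequence of the triple
$(X,U',Y),$ it suffices to show that the map $H_2(U',Y)\to H_2(X,Y)$ is zero.

Subdivide a relative cycle $z,$ so that each of its simplices lies in the hull of
a ball from $\mathcal B_0.$ By induction on $k\leq2,$ we assign to each
$k$-dimensional face $e$ a ball $B_e\in\mathcal B_k$ with $e\subset W(B_e),$ a
chain $Re$ in $B_e,$ and a chain $Pe$ in $W(B_e),$ such that
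$$\pa Pe=e-Re-P\pa e.$$
Indeed, $e$ lies in $W(B)$ for some $B\in\mathcal B_0.$ If $k=0$ we take $B_e=B.$
Otherwise, by Lemma~\ref{hull}(b), $B$ meets the ball assigned to each face of
$e.$ All of these balls lie in the interior of some $B_e\in\mathcal B_k,$ and
their hulls lie in $W(B_e).$ Then $e-P\pa e$ is a relative cycle of the acyclic
pair $(W(B_e),B_e),$ so $Pe$ and $Re$ exist. If $e$ lies in $Y,$ we take $Re=e$
and $Pe=0.$ Thus $P\pa z=0,$ and $z=Rz+\pa Pz.$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm1}]
We must prove~\eqref{goal}. Fix an atlas as in Lemma~\ref{topology}, and let
$\psi$ be given by Proposition~\ref{capacity}. Then
$\Sigma=\{-2\leq\psi\leq-1\}$ is contained in $U.$ Let
$\|u\|_*^2=\|u\|_X^2+\|u\|_\psi^2.$ For $\omega\in\cP,$ the solutions of $\dbar
u=\dbar\chi(\psi)\wedge\omega$ with $\|u\|_*<\infty$ form an affine space over
$\cA.$ Let $u$ be the solution of least norm, and define
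$$T\omega=\chi(\psi)\omega-u.$$
This is a linear operator on $\cP.$ Near $Y$ we have $T\omega=-u,$ so
Lemma~\ref{dbar} gives
\begin{equation}\label{Tbound}
 \|T\omega\|_\psi\leq C\|\omega\|_U.
\end{equation}
In particular $T$ is compact. Since $T\omega-\omega\in\cA,$ the operator $T$
preserves $\cA,$ and induces the identity on $\cP/\cA.$ For $\omega,a\in\cA$ we
have
\begin{equation}\label{toeplitz}
 \langle T\omega,a\rangle_*=\int_X\chi(\psi)\,\omega\wedge\bar a,
\end{equation}
so $T|_\cA$ is self-adjoint and non-negative. For $0<\lambda<1,$ let
$\cA_\lambda$ be the sum of its eigenspaces with eigenvalues at least $\lambda.$
Let $\cP_\lambda$ be the sum of the generalized eigenspaces of $T,$ acting on
$\cP,$ with eigenvalues at least $\lambda.$ By~\eqref{laufer}, the dimension of
$\cP_\lambda$ is
$$N=p_g(X)+\dim\cA_\lambda.$$

Suppose that $N\geq1,$ and let $s_1\geq\dots\geq s_N$ be the singular values of
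$T|_{\cP_\lambda},$ for the norm $\|\cdot\|_\psi.$ By~\eqref{Tbound},
Proposition~\ref{weyl} and~\eqref{eqcap}, we have $s_j^2\leq CK^2j^{-1/3}.$ Hence
$$\lambda^{2N}\leq|\det T|_{\cP_\lambda}|^2=\prod_js_j^2
\leq(CK^2)^N(N!)^{-1/3}.$$
As $N!\geq(N/e)^N,$ we conclude that
\begin{equation}\label{count}
 p_g(X)+\dim\cA_\lambda\leq C\lambda^{-6}K^6.
\end{equation}
This proves the first inequality in~\eqref{goal}.

Now let $X$ be Stein. We show that $b_2^+(X)\leq2\dim\cA_\lambda$ if $\lambda$ is
a sufficiently small absolute constant. Suppose that this inequality fails. By
Lemma~\ref{topology}, there is a real vector space of closed forms supported in
$\{\psi<-4\},$ of dimension $b_2^+(X),$ on which $\int\eta_0\wedge\eta_0$ is
positive definite. It contains a form $\eta_0\neq0$ whose functional $\ell$
vanishes on $\cA_\lambda.$ By~\eqref{index} and Stokes' theorem,
$2\|\ell\|^2\geq\int\eta_0\wedge\eta_0>0.$ Given $a\in\cA,$ let $a'$ be its
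component orthogonal to $\cA_\lambda.$ Proposition~\ref{period}
and~\eqref{toeplitz} give
\begin{equation}\label{small}
 |\ell(a)|=|\ell(a')|\leq\Lambda\|\ell\|\langle Ta',a'\rangle_*^{1/2}
 \leq\Lambda\lambda^{1/2}\|\ell\|\,\|a\|_*.
\end{equation}
On the other hand, choose a holomorphic $\omega$ with $\|\omega\|_X=1$ and
$\ell(\omega)=\|\ell\|,$ and let $a$ be as in~\eqref{runge}. By
Proposition~\ref{period}, $|\ell(a-\omega)|\leq C\Lambda e^{-m/2}\|\ell\|.$ For a
suitable absolute constant $m,$ we therefore have $|\ell(a)|\geq\frac12\|\ell\|,$
while $\|a\|_*$ is bounded by an absolute constant. This
contradicts~\eqref{small} if $\lambda$ is small. The second inequality
in~\eqref{goal} now follows from~\eqref{count}, and the theorem is proved.
\end{proof}

\section{Proof of the Closedness Theorem}\label{sec6}
Throughout this section $X$ is Stein. We first convert Lemma~\ref{energy} into a
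bound on volumes. The use of the Monge--Amp\`ere equation to compare mixed
volumes is an idea of Demailly~\cite{De2}.

\begin{lemma}\label{volume}
Let $F=(F_1,\dots,F_n),$ where each $F_k$ is a finite sum of radial functions for
disjoint standard balls. Then $\|\pa F_k\wedge\pa F_l\|_X\leq CK\|d_HF\|_4^2.$
\end{lemma}

\begin{proof}
Let $G=\sum dF_k\wedge d^cF_k.$ We have $\|\pa F_k\wedge\pa F_l\|^2_X\leq\int
G^2.$ Let $0\leq\kappa\leq1$ be smooth, with compact support in $X^\circ,$ and let
$\Xi$ be a positive volume form of mass 1. By the theorem of Guan and Li, there
is an admissible $\psi$ with $(dd^c\psi)^2=\kappa G^2+\epsilon\,\Xi.$ The
inequality between arithmetic and geometric means gives $\kappa G^2\leq G\wedge
dd^c\psi.$ By Lemma~\ref{energy} and~\eqref{mass},
$$\int_X\kappa G^2\leq CK\int_Y|d_HF|^2V
\leq CK\|d_HF\|_4^2\Big(\int_X\kappa G^2+\epsilon\Big)^{1/2}.$$
We let $\epsilon\to0,$ and then let $\kappa$ increase to 1.
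\end{proof}

For a smooth real 1-form $\beta$ on $Y,$ with a smooth extension $\tilde\beta$ to
$X,$ let $\ell_\beta$ be the functional defined by $\eta_0=d\tilde\beta.$ Thus
$\ell_\beta(a)=\int_Ya\wedge\beta$ for $a\in\cA.$ The space $\cA$ is dense among
the square integrable holomorphic forms, so $\ell_\beta$ depends only on
$\beta_H.$

\begin{proposition}\label{tail}
Given $\beta,$ $K_0$ and $\epsilon>0,$ there is a constant $C_\epsilon$ such
that, for every sufficiently fine atlas, every Stein filling with $K\leq K_0,$
and every square integrable holomorphic 2-form $\omega,$
$$|\ell_\beta(\omega)|\leq\epsilon\|\omega\|_X
+C_\epsilon\|\omega\|_{X\setminus U}.$$
\end{proposition}

\begin{proof}
We may assume that $\omega$ is smooth on $X,$ and, using a partition of unity,
that $\beta$ is supported in the ball $B_1$ of a chart defined on $B_6.$ After
adding a multiple of $\theta_0$ to $\beta,$ we may also assume that $d\beta$
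vanishes on $H.$ We extend $\beta$ into $X$ by means of a retraction built from
radial functions at a small scale $\delta.$

Let $\cN=\Gamma\backslash\bbH$ be a compact quotient by a lattice. Finitely many
radial bump functions on small balls define an embedding $F^0:\cN\to\bbR^n.$ Let
$\varpi$ be a smooth left inverse of $F^0,$ defined near its image. Let
$p_\delta:\bbH\to\cN$ be the dilation by $1/\delta$ followed by the projection.
Each component of $F^0\circ p_\delta$ is a sum of radial functions for disjoint
balls. We keep the terms whose balls lie in $B_4,$ and regard them as functions
on $X.$ For small $\delta$ this gives a map $F:X\to\bbR^n,$ equal to $F^0\circ
p_\delta$ on $B_3,$ with $|d_HF|\leq C/\delta$ on $Y.$

Choose finitely many balls $B'_j$ of radius $c\delta,$ centered in $B_2,$ such
that the concentric open balls of half the radius cover $B_2.$ Here $c$ is a
small constant, which depends only on $F^0$ and $\varpi.$ By Lemma~\ref{hull}(b),
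the oscillation of $F$ on $W(B_j')$ is at most $Cc.$ So $\varpi\circ F$ is
defined there, and takes values in a small ball of $\cN.$ It lifts through
$p_\delta$ to a map $\Pi:W(B_j')\to\bbH,$ which is the identity on $B_j',$ and
takes values within distance $\delta$ of the center of $B'_j.$ If two of these
hulls meet, then so do the balls, and the two lifts use the same branch of
$p_\delta^{-1}.$ Thus $\Pi$ is well defined on $\bigcup W(B_j').$

The form $d\beta$ is a combination of $\theta\wedge dx$ and $\theta\wedge dy,$
which are homogeneous of degree 3 under dilations. Locally, therefore,
$\Pi^*d\beta=F^*\xi,$ where $\xi$ is a 2-form on $\bbR^n$ with $|\xi|\leq
C\delta^3.$ By Lemma~\ref{volume}, the $(0,2)$-part of $\Pi^*d\beta$ has
$L^2$-norm at most $C\delta^3K_0\delta^{-2}.$ We fix $\delta$ so that this is
less than $\epsilon.$

Let $0\leq f_j\leq1$ be a radial function for $B_j',$ equal to 1 on the ball of
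half the radius, and let $\zeta=1-\prod(1-f_j).$ Then
$$\ell_\beta(\omega)=\int_X\zeta\,\omega\wedge\Pi^*d\beta
+\int_X\omega\wedge d\zeta\wedge\Pi^*\beta.$$
Stokes' theorem applies here because $\zeta$ and $\Pi$ are continuous, belong to
$W^{1,2},$ and have smooth boundary values. They are therefore limits, uniformly
and in $W^{1,2},$ of smooth maps with the same boundary values. The first
integral is at most $\epsilon\|\omega\|_X.$ By Lemma~\ref{volume}, applied to $F$
together with the $f_j,$ the $(0,2)$-part of $d\zeta\wedge\Pi^*\beta$ has
$L^2$-norm at most $C_\epsilon.$

It remains to check that $d\zeta\wedge\Pi^*\beta$ vanishes on $W(B''),$ for every
standard ball $B''$ of sufficiently small diameter. If $B''$ meets $B_2,$ then it
lies in the interior of one of the balls of half the radius, and $\zeta=1$ near
$W(B'').$ If not, then $W(B'')$ meets $W(B_j')$ only when $B_j'$ is not contained
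in $B_2.$ On these hulls $\Pi$ takes values outside $B_1.$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}]
By the theorem of Bogomolov and de Oliveira, we may assume that the fillings
$X_n$ are Stein. Their dilatations are bounded by some $K_0.$ For a smooth real
1-form $\beta$ on $Y$ define
$$Q(\beta)=\min_{h\in\CI(Y;\bbR)}\int_Y(\beta+h\theta_0)\wedge d(\beta+h\theta_0).$$
The integral equals $\int(\beta\wedge d\beta+2h\,\theta_0\wedge
d\beta+h^2\theta_0\wedge d\theta_0),$ so the minimum exists. Note that $Q$ does
not involve a CR-structure. Apply Lemma~\ref{hodge} on $X_n,$ with
$\eta_0=d\tilde\beta.$ The form $\eta$ has a primitive with boundary value
$\beta-2h_1\theta_0,$ and so~\eqref{index} gives
\begin{equation}\label{Qbound}
 Q(\beta)\leq2\|\ell_\beta\|_n^2,
\end{equation}
where $\|\ell_\beta\|_n$ is the norm of $\ell_\beta$ on $X_n.$

Let $f$ be a smooth complex function on $Y.$ We regard $\dbar_bf,$ computed in
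the structure $\Phi,$ as a 1-form annihilating the Reeb field. Let $\beta$ be its
real or its imaginary part, and define $\beta_n$ in the same way using $\Phi_n.$
By bounded convergence, $\|\beta-\beta_n\|_4\to0.$ We claim that
$\|\ell_\beta\|_n\to0.$

Fix $\epsilon>0,$ an atlas as in Proposition~\ref{tail}, and $m\geq1.$ Let $\psi$
be the function on $X_n$ given by Proposition~\ref{capacity}. Given a holomorphic
form $\omega$ with $\|\omega\|_{X_n}=1,$ let $a$ be as in~\eqref{runge}. By
H\"older's inequality and~\eqref{compare}, its pullback to $Y$ satisfies
$$\|a\|_{4/3}^2\leq CK_0\|V\|_2\|a\|_\psi^2\leq C_\epsilon'\,m,$$
with $C'_\epsilon$ independent of $n.$ In the structure $\Phi_n,$ the form
$a\wedge\dbar_bf=a\wedge df$ is exact, and $a\wedge\overline{\dbar_bf}=0.$ Hence
$\int_Ya\wedge\beta_n=0.$ We apply Proposition~\ref{tail} to $\omega-a,$ and
use~\eqref{runge}, to obtain
$$|\ell_\beta(\omega)|\leq(C'_\epsilon m)^{1/2}\|\beta-\beta_n\|_4
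+C\epsilon+CC_\epsilon e^{-m/2}.$$
Letting $n\to\infty,$ then $m\to\infty,$ and then $\epsilon\to0$ proves the
claim. By~\eqref{Qbound},
\begin{equation}\label{Qneg}
 Q(\Re\dbar_bf)+Q(\Im\dbar_bf)\leq0\quad\text{for all }f\in\CI(Y).
\end{equation}

We deduce from this that $\dbar_b$ has closed range for the structure $\Phi.$
Take a local coframe with $d\theta_0=i\theta^1\wedge\theta^{\bar1},$ and write
$\dbar_bf=v\,\theta^{\bar1}.$ Subscripts denote Tanaka--Webster covariant
derivatives. The left side of~\eqref{Qneg} is the minimum, over complex functions
$h,$ of
$$\Re\int_Y\big(i\bar vv_0-2i\bar hv_1+|h|^2\big)\,\theta_0\wedge d\theta_0.$$
This minimum is $\Re\int i\bar vv_0-\|v_1\|_2^2.$ The commutator
$v_{1\bar1}-v_{\bar11}$ equals $iv_0,$ up to a curvature term of order zero. After
an integration by parts, \eqref{Qneg} therefore yields
\begin{equation}\label{bochner}
 \|v_{\bar1}\|_2^2\leq2\|v_1\|_2^2+C_\Phi\|v\|_2^2.
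\end{equation}
Burns and Epstein~\cite[Theorem 1.3]{BE} showed that, whether or not $\Phi$ is
embeddable, the spectrum of $\dbar_b^*\dbar_b$ in $(0,\infty)$ consists of
isolated eigenvalues of finite multiplicity, with smooth eigenfunctions. Suppose
that there are orthonormal eigenfunctions $f_k,$ with positive eigenvalues
$\lambda_k\to0.$ The forms $\lambda_k^{-1/2}\dbar_bf_k$ are then orthonormal, and
satisfy $\|v_1\|_2^2=\lambda_k.$ By~\eqref{bochner} their horizontal derivatives
are bounded in $L^2,$ so they are bounded in $H^{1/2}(Y).$ This contradicts
Rellich's lemma. Hence $\dbar_b$ has closed range, which implies that $\Phi$ is
embeddable, see~\cite{BdM,Ko}.
\end{proof}

For a structure already known to be embeddable, \eqref{Qneg} is a form of
Takeuchi's theorem~\cite{Ta} that the CR Paneitz operator is non-negative. His
proof is also Hodge theoretic. The inequality~\eqref{bochner} corresponds to the
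Bochner formula of Chanillo, Chiu and Yang~\cite{CCY}, who used it to prove
embeddability when the Paneitz operator is non-negative and the Webster curvature
is positive.

\medskip\noindent
{\bf Remarks on the Role of the Dilatation:}\,
Neither theorem holds without a bound on the dilatation. The contact manifolds
of~\cite{BVHM} have Stein fillings with $\chi[X]\to\infty.$ By~\eqref{stip}
and~\eqref{formula}, $b_2^+(X)\to\infty$ and the relative index tends to
$-\infty.$ Theorem~\ref{thm1} shows that $K\geq c\,b_2(X)^{1/6}$ for these
fillings, however their boundaries are identified with $(Y,H).$

As for Theorem~\ref{thm2}, if $(Y,H)$ has one embeddable structure $\Phi_0,$ then
every $\Phi$ is a limit in measure of embeddable ones. To see this, fill most of
$Y$ with small disjoint standard balls, on each of which $\Phi$ and $\Phi_0$ are
nearly left invariant. A strongly contracting automorphism of $\bbH$ carries the
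first of these left invariant structures to the second. Its restriction to a
slightly smaller ball extends to a contact transformation supported in the given
ball. The pullback of $\Phi_0$ by the product of these transformations is
embeddable, and is close to $\Phi$ outside a set of small measure.

We have no reason to think that the exponent 6 is optimal. The approach to the
lower bound suggested in~\cite{Ep4} was to move the boundary within the surface,
so as to obtain uniform bounds on the derivatives of $\Phi.$ Our argument does
not produce such bounds. We also do not know whether the fillings with $K\leq
K_0$ fall into finitely many diffeomorphism types.

\end{document}
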